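\documentclass[12pt, reqno, a4paper]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsthm,mathtools,esint,hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Fractional Hardy--Sobolev--Maz'ya inequalities]{A necessary and sufficient condition for fractional Hardy--Sobolev--Maz'ya inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the deficit in a fractional Hardy inequality controls the critical Sobolev norm. Let $sp<\min\{2,d\}$. For an arbitrary open set and an arbitrary locally bounded potential, this happens if and only if the associated equation has a positive supersolution satisfying a reverse H\"older inequality with a tail. The condition is sufficient whenever $sp<d$, and the underlying estimate for solutions holds exactly when $sp<2$. As consequences, we show that a Sobolev remainder improves itself on the Lorentz scale, and we obtain Hardy--Sobolev--Maz'ya inequalities for unions of flat submanifolds, convex sets and fractal singular sets.
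\end{abstract}

\maketitle

\section{Introduction}

Throughout, $s\in(0,1)$, $1<p<\infty$ and $sp<d$, and we write $q=\frac{dp}{d-sp}$ for the critical Sobolev exponent. Let $\Omega\subset\R^d$ be a nonempty open set and let $V\in L^\infty_{\rm loc}(\Omega)$. The potential $V$ may change sign and may be arbitrarily singular near $\partial\Omega$. We put
\[
[u]^p=\int_{\R^d}\int_{\R^d}\frac{|u(x)-u(y)|^p}{|x-y|^{d+sp}}\,dx\,dy,\qquad Q_V[u]=[u]^p-\int_\Omega V|u|^p\,dx .
\]
A fractional Hardy inequality states that $Q_V\ge0$ on $C^1_c(\Omega)$. The corresponding Hardy--Sobolev--Maz'ya inequality states that, for some $S>0$,
\begin{equation}\label{HSM}
Q_V[u]\ge S\left(\int_\Omega|u|^q\,dx\right)^{p/q},\qquad u\in C^1_c(\Omega).
\end{equation}

The first inequalities of this kind are due to Maz'ya \cite{Ma}, in the local setting. They were extended to other geometries in \cite{BFT,FL}, and recently to $1<p<2$ in \cite{BKS}. Fractional versions were proved for half-spaces in \cite{Sl,DLV,DK}, and by Dyda and Frank \cite{DF} for domains, with a mean distance, $p\ge2$ and $sp>1$. One reason for the interest in \eqref{HSM} is its close relation to eigenvalue bounds \cite{FLS}.

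Kijaczko and Sahu \cite{KS} considered $V=\mathcal C|x_k|^{-sp}$, where $x=(x_k,x_{d-k})\in\R^k\times\R^{d-k}$ and $\mathcal C$ is the sharp Hardy constant. They found that \eqref{HSM} holds when $k<d$ and fails when $k=d$. All these results concern particular potentials and use their particular form. This leaves the general question of which Hardy inequalities admit a Sobolev remainder; see \cite{PT} for a discussion in the local case.

For the Hardy inequality itself the answer is classical: it is equivalent to the existence of a positive supersolution (see \cite{FS,BBSZ} for the fractional case). In this article we find the corresponding answer for \eqref{HSM}.

\smallskip

We introduce the following notation. Let $a^{\langle r\rangle}=|a|^r\operatorname{sgn}a$ and
\[
\cE(h,\varphi)=\int_{\R^d}\int_{\R^d}\frac{(h(x)-h(y))^{\langle p-1\rangle}(\varphi(x)-\varphi(y))}{|x-y|^{d+sp}}\,dx\,dy .
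\]
We write $\cL$ for the fractional $p$-Laplacian defined by this form. Let $0\le f\in L^\infty_{\rm loc}(\Omega)$. Let $h\ge0$ be a function on $\R^d$ with $h\in W^{s,p}_{\rm loc}(\Omega)$ and $\int h^{p-1}(1+|y|)^{-d-sp}dy<\infty$. It is a \emph{supersolution} of
\begin{equation}\label{eq}
\cL h=Vh^{p-1}+f\quad\text{in }\Omega
\end{equation}
if $\cE(h,\varphi)\ge\int(Vh^{p-1}+f)\varphi\,dx$ for all $0\le\varphi\in C_c^\infty(\Omega)$, and a \emph{solution} if equality holds. We call $h$ \emph{positive} if $h>0$ a.e.\ in $\Omega$ and $h=0$ outside $\Omega$. For $x\in\Omega$ and $r>0$ we set
\[
P_{x,r}(y)=\max\{r,|x-y|\}^{-d-sp},\qquad \lambda(x,r)=\int_{\R^d}h^{p-1}P_{x,r}\,dy,
\]
\[
F(x,r)=\essinf_{B(x,2r)\cap\Omega}f,\qquad T(x,r)=\Big(r^{sp}\big(\lambda(x,r)+F(x,r)\big)\Big)^{\frac1{p-1}}.
\]
When $f$ is a constant $F$, we put $F(x,r)=F$ and allow all $x\in\R^d$. Our condition is the reverse H\"older inequality
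\begin{equation}\label{RH}
\left(\fint_{B(x,r)}h^q\,dy\right)^{1/q}\le A\,T(x,r)\qquad\text{for all }x\in\Omega,\ r>0 .
\end{equation}
It has the form of the local boundedness estimate with a tail of Di Castro, Kuusi and Palatucci \cite{DKP}, with $L^\infty$ replaced by $L^q$. It holds, for instance, when $h^q$ is a Muckenhoupt $A_1$ weight. The following theorem is our main result.

\begin{theorem}[Characterization of fractional Hardy--Sobolev--Maz'ya inequalities]\label{T1}
Let $sp<\min\{2,d\}$, let $\Omega\subset\R^d$ be open and let $V\in L^\infty_{\rm loc}(\Omega)$. The following are equivalent.
\begin{enumerate}
\item[(i)] The inequality \eqref{HSM} holds for some $S>0$.
\item[(ii)] For some constant $f\ge0$, the equation \eqref{eq} has a positive solution satisfying \eqref{RH} for some $A$.
\item[(iii)] For some $0\le f\in L^\infty_{\rm loc}(\Omega)$, the equation \eqref{eq} has a positive supersolution satisfying \eqref{RH} for some $A$.
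\end{enumerate}
Each of the constants $S$ and $A$ can be chosen depending only on the other and on $d,s,p$.
\end{theorem}

The restriction $sp<2$ is automatic for $1<p\le2$. A Sobolev remainder is thus decided by the averages of one function over balls. No regularity, connectedness or doubling assumption is needed, and no capacities are involved. The sufficiency holds for all $sp<d$ and allows weights.

\begin{theorem}[Weighted fractional Hardy--Sobolev--Maz'ya inequality]\label{T2}
Let $sp<d$ and let $h$ be a positive supersolution of \eqref{eq} satisfying \eqref{RH}. Let $t>p$, and let $\omega\ge0$ be a measurable function such that
\begin{equation}\label{W}
\int_{B(x,r)}h^t\omega\,dy\le\big(r^{d/q}\,T(x,r)\big)^t\qquad\text{for all }x\in\Omega,\ r>0.
\end{equation}
Then, with $c=c(d,s,p,t,A)>0$,
\[
Q_V[u]\ge c\left(\int_\Omega|u|^t\omega\,dx\right)^{p/t},\qquad u\in C_c^1(\Omega).
\]
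In particular, \eqref{HSM} holds with $S=S(d,s,p,A)$.
\end{theorem}

\begin{remark}
For $V=\mathcal C|x_k|^{-sp}$, $k\ne sp$, the function $h=|x_k|^{(sp-k)/p}$ solves \eqref{eq} with $f=0$ \cite[Lemma 2.1]{KS}. The power $h^q$ is locally integrable exactly when $k<d$, and then \eqref{RH} holds. For $p<t\le q$, a small multiple of $\omega=|x_k|^{dt/q-d}$ satisfies \eqref{W}. This recovers the inequalities of \cite{KS} for the unweighted seminorm and $sp<d$, and explains the role of $k<d$. We do not consider weighted seminorms here.
\end{remark}

\begin{remark}
Theorem \ref{T2} is a nonlocal phenomenon. For the Laplacian in dimension $d\ge3$, take $\Omega=\{\sin x_d\ne0\}$, $V=1$ and $h=|\sin x_d|$. Then $-\Delta h=Vh$ in $\Omega$ and $\sup_Bh\le C\fint_Bh$ for all balls $B$. However, let $u=\sin x_d\,\eta(x'/R)$ on the slab $0<x_d<\pi$, with a cutoff $\eta$. Its Hardy deficit is of order $R^{d-3}$, while $\|u\|_{2d/(d-2)}^2$ is of order $R^{d-3+2/d}$. So there is no Sobolev remainder.
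\end{remark}

The necessity in Theorem \ref{T1} rests on the next result, which also shows where the number $2$ comes from. Here $W^{s,p}_0(U)$ is the closure of $C_c^\infty(U)$ in $W^{s,p}(\R^d)$.

\begin{theorem}[Reverse H\"older inequality for solutions]\label{T3}
\
\begin{enumerate}
\item[(a)] Let $sp<\min\{2,d\}$ and assume \eqref{HSM}. Let $F\ge0$ be a constant and let $h\ge0$ solve $\cL h=Vh^{p-1}+F$ in an open set $U$. Suppose that either $U\Subset\Omega$ and $h\in W_0^{s,p}(U)$, or $U=\Omega=\R^d$. Then \eqref{RH} holds for all $x\in\R^d$ and $r>0$, with $A=A(d,s,p,S)$.
\item[(b)] Let $2\le sp<d$. There is $S>0$ with the following property. For every $A$ there is $V\in L^\infty(\R^d)$ such that \eqref{HSM} holds in $\Omega=\R^d$, while $\cL h=Vh^{p-1}$ has a positive solution violating \eqref{RH}.
\end{enumerate}
\end{theorem}

In particular, when $\Omega=\R^d$ and $sp<2$, any one positive solution decides whether \eqref{HSM} holds. We do not know whether, for $sp\ge2$, the inequality \eqref{HSM} still implies that \emph{some} supersolution satisfies \eqref{RH}.

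\smallskip

Using both directions of Theorem \ref{T1}, we find that a Sobolev remainder is never the strongest one available. For $V=0$ this follows by truncating $u$, but truncation at constant levels is not compatible with $Q_V$ in general.

\begin{theorem}[Self-improvement of the remainder]\label{T4}
Let $sp<\min\{2,d\}$ and assume \eqref{HSM}. Then for every $t\in(p,q)$ there is $c=c(d,s,p,t,S)>0$ such that $Q_V[u]\ge c\|u\|_{L^{q,t}}^p$ for all $u\in C_c^1(\Omega)$, where $L^{q,t}$ is the Lorentz space.
\end{theorem}

Finally, we apply the criterion to singular sets that are not a single flat submanifold. We write $K=\R^d\setminus\Omega$ and $\delta(x)=\dist(x,K)$.

\begin{theorem}[Unions of flat submanifolds and convex sets]\label{T5}
Let $sp<d$ and $K\neq\emptyset$, and assume one of the following.
\begin{enumerate}
\item[(a)] $K$ is a union of arbitrarily many affine subspaces of codimension $k<sp$, and $\mathcal C$ is the sharp Hardy constant of one such subspace.
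\item[(b)] $\Omega$ is convex, $sp\ge1$, and $\mathcal C$ is the sharp Hardy constant of the half-space for the seminorm $[\,\cdot\,]$.
\end{enumerate}
Then \eqref{HSM} holds for $V=\mathcal C\delta^{-sp}$, with a constant $S>0$ independent of $\Omega$.
\end{theorem}

The Hardy inequality in (b) and its sharpness are due to Bianchi, Brasco and Zagati \cite{BBZ}. For $p\ge2$ and $sp>1$, a Sobolev remainder on convex sets was obtained in \cite{DF}. The last theorem extends the dichotomy of \cite{KS} to noninteger codimension. Its Hardy weight is built from the square root of a potential, as in \cite{DFP}.

\begin{theorem}[Fractal singular sets]\label{T6}
Let $p=2$ and let $k\in(2s,d]$ be real. Suppose that $K\ne\emptyset$ carries a measure $\nu$ with $\nu(B(x,r))\approx r^{d-k}$ for all $x\in K$ and $r>0$. Define
\[
G(x)=\int_K\frac{d\nu(y)}{|x-y|^{d-2s}},\qquad V(x)=\frac1{G(x)}\int_{\R^d}\frac{\big(\sqrt{G(x)}-\sqrt{G(y)}\big)^2}{|x-y|^{d+2s}}\,dy .
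\]
Then $V\approx\delta^{-2s}$ and $Q_V\ge0$, and $V$ cannot be replaced by $(1+\ve)V$ for any $\ve>0$. The inequality \eqref{HSM} holds if and only if $k<d$.
\end{theorem}

The article is organized as follows. Section \ref{S2} contains the ground state representation. In Section \ref{S3} we prove Theorem \ref{T2}. We use Maz'ya's truncation \cite{Ma} and Hedberg's summation argument \cite{He}. The new point is the choice of nonlocal averages, whose increments are controlled by the energy near the center of the ball, although $h$ need not be doubling. Section \ref{S4} treats the case $sp<2$ and proves Theorems \ref{T3}(a), \ref{T1} and \ref{T4}. Section \ref{S5} treats the case $sp\ge2$, and Section \ref{S6} contains the proofs of Theorems \ref{T5} and \ref{T6}.

\section{General Hardy inequalities with a remainder}\label{S2}

We write $dk=|x-y|^{-d-sp}dx\,dy$, $n=\max\{p,2\}$ and $m=\min\{p,2\}$. For $a,b,v,v'\ge0$ let $\hat v=\max\{v,v'\}$ and
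\begin{gather*}
\Theta(a,b)=\min\{a,b\}\max\{a,b\}^{p-1},\\
R(a,b;v,v')=|av-bv'|^p-(a-b)^{\langle p-1\rangle}(av^p-bv'^p).
\end{gather*}
Estimates of the following kind are due to Frank and Seiringer \cite{FS}, Fischer \cite{Fi}, and Dyda and Kijaczko \cite{DK}. We include a short proof.

\begin{lemma}\label{L1}
If $ab=0$ or $v=v'$, then $R=0$. Otherwise, with constants depending only on $p$,
\begin{equation}\label{R1}
R\approx ab\,(v-v')^2\big(|a-b|\hat v+\max\{a,b\}|v-v'|\big)^{p-2}.
\end{equation}
Consequently,
\begin{equation}\label{R2}
c\,\Theta(a,b)\,\hat v^{\,p-n}|v-v'|^n\le R\le C\,\Theta(a,b)\,\hat v^{\,p-m}|v-v'|^m .
\end{equation}
\end{lemma}

\begin{proof}
The first statement and the case $a=b$ are immediate. Let $a>b>0$, $\tau=b/a$ and $\xi=(av-bv')/(a-b)$. Then $v=(1-\tau)\xi+\tau v'$, and by Taylor's formula
\[
\frac{R}{a(a-b)^{p-1}}=(1-\tau)|\xi|^p+\tau v'^p-v^p=p(p-1)(\xi-v')^2\int_0^1\Gamma(\theta)|\xi+\theta(v'-\xi)|^{p-2}d\theta ,
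\]
where $\Gamma(\theta)=\min\{\tau,\theta\}(1-\max\{\tau,\theta\})$. We have $\tau(1-\tau)\theta(1-\theta)\le\Gamma(\theta)\le\tau(1-\tau)$. Since $p>1$, the last integral is therefore comparable to $\tau(1-\tau)(|\xi|+v')^{p-2}$. Now $|\xi|+v'\approx\hat v+|\xi-v'|$ and $|\xi-v'|=a|v-v'|/(a-b)$, which gives \eqref{R1}. The bracket in \eqref{R1} lies between $a|v-v'|$ and $2a\hat v$, which gives \eqref{R2}.
\end{proof}

For functions $h,v\ge0$ we write $R_{h,v}(x,y)=R(h(x),h(y);v(x),v(y))$.

\begin{lemma}\label{L2}
Let $h$ be a positive supersolution of \eqref{eq} and $u\in C_c^1(\Omega)$. Let $v=|u|/h$ where $h>0$, and $v=0$ elsewhere. Then
\[
Q_V[u]\ge\iint R_{h,v}\,dk+\int_\Omega fhv^p\,dx .
\]
\end{lemma}

\begin{proof}
By mollification, we may test \eqref{eq} with nonnegative functions in $W^{s,p}(\R^d)$ that are compactly supported in $\Omega$. Let $h_\ve=h+\ve$ and $v_\ve=|u|/h_\ve$. Testing with $|u|^p/h_\ve^{p-1}$ and using $[\,|u|\,]\le[u]$, we obtain
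\begin{equation}\label{Peps}
[u]^p\ge\iint R_{h_\ve,v_\ve}\,dk+\int_\Omega(Vh^{p-1}+f)\frac{|u|^p}{h_\ve^{p-1}}\,dx .
\end{equation}
This step does not use the positivity of $h$. Since $h>0$ a.e.\ in $\Omega$, we have $R_{h_\ve,v_\ve}\to R_{h,v}$ a.e.\ in $\Omega\times\Omega$, while $R_{h,v}=0$ elsewhere. We conclude by Fatou's lemma and, in the term with $V$, by dominated convergence.
\end{proof}

\section{Proof of Theorem \ref{T2}}\label{S3}

In this section the assumptions of Theorem \ref{T2} are in force, and constants depend only on $d,s,p,t,A$. Let $d\mu=h^t\omega\,dx$, which is locally finite by \eqref{W}. The main step is the following isoperimetric estimate.

\begin{lemma}\label{L3}
Let $\phi:\R^d\to[0,1]$ be measurable and vanish outside a compact subset of $\Omega$. Let
\[
e(z)=\int_{\R^d}\frac{|\phi(z)-\phi(y)|^n}{|z-y|^{d+sp}}\,\Theta(h(z),h(y))\,dy+f(z)h(z)\phi(z)^n
\]
for $z\in\Omega$, let $e=0$ outside $\Omega$, and put $E=\int e\,dz$. Then $\mu(\{\phi=1\})\le CE^{t/p}$.
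\end{lemma}

\begin{proof}
We may assume that $E<\infty$. Fix $x\in\Omega$ with $\phi(x)=1$ and $h(x)>0$ which is a Lebesgue point of $h^{p-1}$, $\phi h^{p-1}$ and $f$. For $j\in\mathbb Z$ let $r_j=2^j$ and $B_j=B(x,r_j)$. Let $P_j,\lambda_j,F_j,T_j$ be the quantities of the Introduction at $(x,r_j)$. Put
\[
\Lambda_j=\lambda_j+F_j,\qquad Y_j=r_j^{d/q}T_j,\qquad N_j=\int\phi h^{p-1}P_j\,dy,\qquad M_j=\frac{N_j}{\Lambda_j}.
\]
The sequences $\lambda_j$ and $F_j$ are nonincreasing, and $\lambda_{j+1}\ge2^{-d-sp}\lambda_j$. In particular, $T_{j+1}\le CT_j$. With $\sigma=d(p-1)/q\in(0,d)$ we have
\begin{equation}\label{Y}
Y_j^{p-1}=r_j^{\sigma+sp}\Lambda_j,\qquad Y_j^p=r_j^d\,T_j\Lambda_j,\qquad \int_{B_j}h^q\,dy\le CY_j^q .
\end{equation}

\smallskip
\emph{Step 1: a stopping scale.} The functions $r_j^{sp}P_j$ form, up to a constant factor, an approximate identity as $j\to-\infty$. Also $r_j^{sp}F_j\le r_j^{sp}\fint_{B_{j+1}}f\to0$. Hence $M_j\to1$ as $j\to-\infty$.

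For $j\ge0$, \eqref{Y} shows that $Y_j$ is bounded away from zero, so $\Lambda_j$ is at least a fixed multiple of $r_j^{-\sigma-sp}$. As $\phi$ has compact support, $N_j=O(r_j^{-d-sp})$. Hence $M_j\to0$ as $j\to\infty$.

Let $J$ be the smallest integer with $M_{J+1}<\frac12$. For $j\le J$ we have $\frac12\le M_j\le\lambda_j/\Lambda_j$. Thus
\begin{equation}\label{stop}
\sum_{j\le J}(M_j-M_{j+1})\ge\frac12,\qquad\text{and}\qquad\Lambda_j\le2\lambda_j\quad\text{for }j\le J .
\end{equation}

\smallskip
\emph{Step 2: geometric growth.} We claim that, for some $\ve_0>0$,
\begin{equation}\label{growth}
Y_i\le C\,2^{-\ve_0(j-i)}Y_j\qquad\text{for }i\le j\le J .
\end{equation}
Let $b_l=\|h\|_{L^q(B_l\setminus B_{l-1})}$. We have $P_i=P_j$ outside $B_j$. Using H\"older's inequality on each annulus in $B_j$, we get
\[
\lambda_i\le C\sum_{l\le j}r_l^{d-\sigma}b_l^{p-1}\max\{r_i,r_l\}^{-d-sp}+\lambda_j .
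\]
Multiply by $r_i^{\sigma+sp}$ and use \eqref{Y} and \eqref{stop}. With $\ve_1=\min\{d-\sigma,\sigma+sp\}$ we find
\[
Y_i^{p-1}\le C\sum_{l\le j}2^{-\ve_1|i-l|}b_l^{p-1}+C\,2^{-\ve_1(j-i)}Y_j^{p-1}.
\]
Young's convolution inequality in $\ell^{q/(p-1)}$ and \eqref{Y} now give
\[
\Sigma_j:=\sum_{i\le j}Y_i^q\le C\int_{B_j}h^q\,dy+CY_j^q\le C_1Y_j^q .
\]
Therefore $\Sigma_{j-1}=\Sigma_j-Y_j^q\le(1-C_1^{-1})\Sigma_j$ for all $j\le J$, and \eqref{growth} follows.

\smallskip
\emph{Step 3: the increments of $M_j$.} Let $\vartheta=\frac{p-1}{1+n(p-1)}$. We claim that
\begin{equation}\label{drift}
M_j-M_{j+1}\le C\,\ve_j^{\,\vartheta},\qquad\text{where }\ \ve_j=Y_j^{-p}\int_{B_{j+1}}e\,dz .
\end{equation}
Since $F_{j+1}\le F_j$,
\[
M_j-M_{j+1}\le M_j-\frac{N_{j+1}}{\lambda_{j+1}+F_j}=\frac1{\lambda_{j+1}+F_j}\int(\phi-M_j)h^{p-1}(P_j-P_{j+1})\,dz .
\]
The contributions from outside $B_{j+1}$ cancel exactly, because $0\le P_j-P_{j+1}\le r_j^{-d-sp}\mathbf 1_{B_{j+1}}$. As $\lambda_{j+1}+F_j\ge c\Lambda_j$, we obtain
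\begin{equation}\label{d1}
M_j-M_{j+1}\le C\,T_j^{1-p}\fint_{B_{j+1}}|\phi(z)-M_j|\,h(z)^{p-1}dz .
\end{equation}
By the definition of $M_j$,
\begin{equation}\label{d2}
|\phi(z)-M_j|\le\frac1{\Lambda_j}\left(\int|\phi(z)-\phi(y)|\,h(y)^{p-1}P_j(y)\,dy+F_j\phi(z)\right).
\end{equation}
Let $\tau>0$ and $H=\{h>\tau T_j\}$. The points $y\notin H$ contribute to \eqref{d2} at most $C\Lambda_j^{-1}(\tau T_j)^{p-1}r_j^{-sp}=C\tau^{p-1}$. For a.e.\ $z\in H\cap B_{j+1}$ and all $y\in H$ we have
\[
\Theta(h(z),h(y))\ge\tau T_j\,h(y)^{p-1},\qquad P_j(y)\le C|z-y|^{-d-sp},\qquad f(z)h(z)\ge\tau T_jF_j .
\]
The weights in \eqref{d2} have total mass one, so Jensen's inequality gives
\[
|\phi(z)-M_j|\le C\tau^{p-1}+C\left(\frac{e(z)}{\tau T_j\Lambda_j}\right)^{1/n}\qquad\text{for a.e. }z\in H\cap B_{j+1}.
\]
For $z\notin H$, the integrand in \eqref{d1} is at most $(\tau T_j)^{p-1}$.

The conjugate exponent $n'$ satisfies $(p-1)n'\le p<q$. Hence \eqref{RH} on $B_{j+1}$ yields $(\fint_{B_{j+1}}h^{(p-1)n'})^{1/n'}\le CT_j^{p-1}$. By H\"older's inequality in \eqref{d1}, and by \eqref{Y},
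\[
M_j-M_{j+1}\le C\tau^{p-1}+C(\ve_j/\tau)^{1/n}.
\]
Optimizing in $\tau$ proves \eqref{drift}.

\smallskip
\emph{Step 4: summation.} Let
\[
\mathcal M(x)=\sup_{r>0}\frac1{\mu(B(x,r))}\int_{B(x,r)}e\,dz,
\]
which is well defined for $\mu$-a.e.\ $x$. By \eqref{W} we have $\mu(B_{j+1})\le CY_j^t$, so
\[
\ve_j\le C\min\big\{EY_j^{-p},\ \mathcal M(x)Y_j^{t-p}\big\}.
\]
By \eqref{stop} and \eqref{drift}, neither $E$ nor $\mathcal M(x)$ vanishes. Suppose that $\mathcal M(x)<\infty$. We split the sum over $j\le J$ according to whether $Y_j\le(E/\mathcal M(x))^{1/t}$ or not. By \eqref{growth}, both parts are dominated by geometric series. Thus
\[
\frac12\le C\sum_{j\le J}\ve_j^{\,\vartheta}\le C\big(E^{1-p/t}\mathcal M(x)^{p/t}\big)^\vartheta .
\]
We have shown that $\mathcal M\ge cE^{1-t/p}$ holds $\mu$-a.e.\ on $\{\phi=1\}$. By the Besicovitch covering theorem, $\mu(\{\mathcal M\ge\alpha\})\le CE/\alpha$ for all $\alpha>0$. The lemma follows.
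\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T2}}]
Let $v$ be as in Lemma \ref{L2}. For $l\in\mathbb Z$ let $\phi_l=\min\{(2^{-l}v-1)_+,1\}$, and let $E_l$ be the energy of $\phi_l$ from Lemma \ref{L3}. If $v(x)>v(y)$, then
\begin{equation}\label{trunc}
\sum_l2^{lp}|\phi_l(x)-\phi_l(y)|^n\le C\,v(x)^{p-n}(v(x)-v(y))^n .
\end{equation}
Indeed, only levels with $2^l<v(x)$ contribute, which settles the case $v(y)\le v(x)/2$. In the other case only levels with $v(x)/4<2^l<v(x)$ contribute, and $|\phi_l(x)-\phi_l(y)|\le2^{-l}(v(x)-v(y))$. Similarly, $\sum_l2^{lp}\phi_l^n\le Cv^p$.

By \eqref{trunc}, \eqref{R2} and Lemma \ref{L2}, we get $\sum_l2^{lp}E_l\le CQ_V[u]$. Since $t>p$, Lemma \ref{L3} gives
\[
\int_\Omega|u|^t\omega\,dx=\int v^td\mu\le C\sum_l2^{lt}\mu(\{\phi_l=1\})\le C\sum_l(2^{lp}E_l)^{t/p}\le C\,Q_V[u]^{t/p}.
\]
Finally, \eqref{RH} is \eqref{W} with $t=q$ and a constant $\omega$, so \eqref{HSM} follows.
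\end{proof}

\section{The case $sp<2$}\label{S4}

In this section we assume that $sp<2$, or equivalently $sp<m$, and that \eqref{HSM} holds. By mollification, \eqref{HSM} extends to all $u\in W^{s,p}(\R^d)$ with compact support in $\Omega$. Constants may depend on $d,s,p,S$.

\begin{proof}[\textbf{Proof of Theorem \ref{T3}(a)}]
Fix $x$ and $r$, and write $B_\rho=B(x,\rho)$ and $T=T(x,r)$. Let $r\le\rho<\rho'\le2r$ and $\kappa=r/(\rho'-\rho)$. Let $0\le\eta\le1$ equal $1$ on $B_\rho$, vanish outside $B_{(\rho+\rho')/2}$, and have Lipschitz constant $2\kappa/r$. Testing the equation with $h\eta^p$ and using \eqref{R2}, we get
\begin{align*}
Q_V[h\eta]&=\iint R_{h,\eta}\,dk+F\int h\eta^p\\
&\le C\iint\Theta(h(z),h(y))\,|\eta(z)-\eta(y)|^m\,dk+F\int h\eta^p .
\end{align*}
On $B_{\rho'}\times B_{\rho'}$ we use $\Theta(a,b)\le a^p+b^p$ and
\[
\int_{\R^d}\frac{|\eta(z)-\eta(y)|^m}{|z-y|^{d+sp}}\,dy\le C(\kappa/r)^{sp}.
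\]
This is the only place where $sp<2$ is needed. For $z\in\operatorname{supp}\eta$ and $y\notin B_{\rho'}$ we use $\Theta(a,b)\le a^p+ab^{p-1}$ and $|z-y|^{-d-sp}\le C\kappa^{d+sp}P_{x,r}(y)$. Altogether,
\begin{equation}\label{Cacc}
Q_V[h\eta]\le C\kappa^{d+sp}r^{-sp}\int_{B_{\rho'}}\big(h^p+T^{p-1}h\big)\,dz .
\end{equation}

Let $\Phi(\rho)=(r^{-d}\int_{B_\rho}h^q)^{1/q}$, which is finite by the Sobolev embedding. We have $T^{p-1}h\le T^p+h^p$ and $r^{-d}\int_{B_{2r}}h^{p-1}\le CT^{p-1}$. We interpolate $L^p$ between $L^{p-1}$ and $L^q$. Then \eqref{HSM} and \eqref{Cacc} give, for some $\theta\in(0,1)$,
\[
\Phi(\rho)^p\le C\kappa^{d+sp}\big(\Phi(\rho')^{p\theta}T^{p(1-\theta)}+T^p\big).
\]
By Young's inequality, $\Phi(\rho)\le\frac12\Phi(\rho')+C\kappa^NT$ for some $N=N(d,s,p)$. The standard iteration lemma \cite[Lemma 6.1]{Gi} yields $\Phi(r)\le CT$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T1}}]
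Clearly (ii) implies (iii), and (iii) implies (i) by Theorem \ref{T2}. Assume (i), and let $U_j\Subset\Omega$ be open sets increasing to $\Omega$.

\smallskip
\emph{Step 1: approximate solutions.} On $W_0^{s,p}(U_j)$, the inequality \eqref{HSM} and the boundedness of $V$ on $U_j$ give $[u]^p\le C_jQ_V[u]$. The embedding into $L^p(U_j)$ is compact. Hence $\frac1pQ_V[u]-\int u$ has a minimizer in this space, which may be taken nonnegative. It solves $\cL u=Vu^{p-1}+1$ in $U_j$. Multiplying it by a constant, we obtain $h_j\ge0$ and a constant $F_j>0$ with
\[
\cL h_j=Vh_j^{p-1}+F_j\quad\text{in }U_j,\qquad \int h_j^{p-1}P_{0,1}\,dy+F_j=1 .
\]
By Theorem \ref{T3}(a), the functions $h_j$ satisfy \eqref{RH} with a uniform $A$. So they are bounded in $L^q_{\rm loc}(\R^d)$. Applying \eqref{Cacc} on balls compactly contained in $\Omega$, where $V$ is bounded, we see that they are also bounded in $W^{s,p}_{\rm loc}(\Omega)$.

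\smallskip
\emph{Step 2: the limit.} Along a subsequence, $h_j\to h$ a.e.\ and, since $q>p$, in $L^p_{\rm loc}(\R^d)$. Here $h\in W^{s,p}_{\rm loc}(\Omega)$ and $h=0$ outside $\Omega$. We may also assume that $F_j\to F_0$ and
\[
\int h_j^{p-1}P_{0,1}\,dy\to\int h^{p-1}P_{0,1}\,dy+F_\infty ,
\]
where $F_\infty\ge0$ is the mass that escapes to infinity. Since $P_{x,r}(y)/P_{0,1}(y)\to1$ as $|y|\to\infty$, the same limit relation holds with $P_{x,r}$ in place of $P_{0,1}$. By Fatou's lemma, $h$ satisfies \eqref{RH} for all $x\in\R^d$, with the constant $F=F_0+2F_\infty$. By the normalization, $F>0$ or $h\not\equiv0$.

Let $\varphi\in C_c^\infty(\Omega)$, and choose an open set $D$ with $\operatorname{supp}\varphi\subset D\Subset\Omega$. The functions $(h_j(x)-h_j(y))^{\langle p-1\rangle}$ are bounded in $L^{p'}(D\times D,dk)$ and converge a.e., so they converge weakly. The pairs with $x\in\operatorname{supp}\varphi$ and $y\in B(0,\rho)\setminus D$ are handled by the convergence in $L^p_{\rm loc}$. For $|y|>\rho$ we use
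\[
|(a-b)^{\langle p-1\rangle}+b^{p-1}|\le\ve b^{p-1}+C_\ve a^{p-1}\qquad(a,b\ge0),
\]
and let $j\to\infty$, $\rho\to\infty$ and $\ve\to0$, in this order. We obtain
\[
\cE(h_j,\varphi)\to\cE(h,\varphi)-2F_\infty\int\varphi\,dx .
\]
Therefore $\cL h=Vh^{p-1}+F$ in $\Omega$.

\smallskip
\emph{Step 3: positivity.} Suppose that $Z=\{x\in\Omega:h(x)=0\}$ has positive measure. Choose $0\le u\in C_c^1(\Omega)$ with $|Z\cap\{u>0\}|>0$. By \eqref{Peps}, both $\iint R_{h_\ve,v_\ve}dk$ and $F\int u^ph_\ve^{1-p}$ are bounded as $\ve\to0$. The second bound forces $F=0$. For $x\in Z\cap\{u>0\}$ and $h(y)>0$ we have
\[
R_{h_\ve,v_\ve}(x,y)\ge h(y)^{p-1}u(x)^p\ve^{1-p}-u(y)^p\to\infty ,
\]
so the first bound forces $h\equiv0$. This contradiction proves (ii).
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T4}}]
Let $h$ and $F$ be as in the preceding proof. We first adapt Gehring's argument \cite{Ge} to show that, for some $q_1>q$,
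\begin{equation}\label{Geh}
\left(\fint_{B(x,r)}h^{q_1}\right)^{1/q_1}\le C\,T(x,r)\qquad\text{for all }x\in\R^d,\ r>0.
\end{equation}
We use only \eqref{RH}, so by scaling we may take $x=0$, $r=1$ and $T(0,1)=1$. Put $\beta=q/(p-1)$ and $g(y)=h(y)^{p-1}(1+|y|)^{-d-sp}$. Then $\|g\|_1\le1$, and \eqref{RH} on the balls $B(0,2^j)$ gives $\|g\|_\beta\le C$.

Let $\mathsf M$ be the Hardy--Littlewood maximal operator. Consider a ball $B(z,\rho)$ with $\rho\le(1+|z|)/2$, and split $\lambda(z,\rho)$ at the distance $(1+|z|)/2$ from $z$. Then \eqref{RH} gives $(\fint_{B(z,\rho)}g^\beta)^{1/\beta}\le C\,\mathsf Mg(z)+C$. For larger $\rho$ the left side is at most $C\|g\|_\beta$. Hence $\mathsf M(g^\beta)\le C(\mathsf Mg)^\beta+C$.

The weak type inequality for $\mathsf M$ and its converse now give, for $\alpha\ge\alpha_0=\alpha_0(d,s,p,S)$,
\[
\int_{\{g>\alpha\}}g^\beta\le C\alpha^\beta\,|\{\mathsf Mg>c\alpha\}|\le C\alpha^{\beta-1}\int_{\{g>c\alpha/2\}}g .
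\]
Multiply by $\ve\alpha^{\ve-1}$ and integrate over $\alpha_0<\alpha<L$. This yields
\[
\int g^\beta\min\{g,L\}^\ve\le C+C\ve\int g^\beta\min\{g,L\}^\ve .
\]
Taking $\ve$ small and letting $L\to\infty$ proves \eqref{Geh}.

Now let $\omega\ge0$ have norm one in $L^{(q/t)',\infty}$. Since $(q_1/t)'<(q/t)'$, we have $\|\omega\|_{L^{(q_1/t)'}(B(x,r))}\le Cr^{dt/q-dt/q_1}$. By H\"older's inequality and \eqref{Geh}, a fixed multiple of $\omega$ satisfies \eqref{W}. So Theorem \ref{T2} gives $\int|u|^t\omega\le CQ_V[u]^{t/p}$. The supremum of the left side over such $\omega$ is comparable to $\||u|^t\|_{L^{q/t,1}}$, and hence to $\|u\|_{L^{q,t}}^t$.
\end{proof}

\section{The case $sp\ge2$}\label{S5}

When $sp\ge2$, fast oscillations of $h$ make the remainder in Lemma \ref{L2} large without changing the averages of $h$. We use this to hide a spike.

\begin{proof}[\textbf{Proof of Theorem \ref{T3}(b)}]
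Note that $p>2$. Choose a smooth $g\ge1$ with $g=1$ outside $B(0,1)$ and $\fint_{B(0,1)}g^{p-1}\le2$, and with $\int_{B(0,1)}g^q$ as large as we please. For $\ve>0$ put
\[
h(x)=g(x)\big(2+\sin(x_1/\ve)\big),\qquad V=h^{1-p}\cL h .
\]
Since $h\ge1$ has bounded derivatives up to order two and $p>2$, the potential $V$ is bounded. For a suitable $g$ and every $\ve$, the solution $h$ violates \eqref{RH} on $B(0,1)$. It remains to prove \eqref{HSM} for small $\ve$, with $S$ independent of $g$. Below, $C$ depends only on $d,s,p$, while $C_g$ may also depend on $g$.

Let $v=|u|/h$ and $w=v^{p/2}$. By Lemmas \ref{L1} and \ref{L2}, we have $I_1+I_2\le CQ_V[u]$, where
\begin{align*}
I_1&=\iint\min\{g(x),g(y)\}^p\,|v(x)-v(y)|^p\,dk,\\
I_2&=\iint|h(x)-h(y)|^{p-2}|w(x)-w(y)|^2\,dk .
\end{align*}
We have $|u|\le3gv$ and
\[
|(gv)(x)-(gv)(y)|\le\min\{g(x),g(y)\}|v(x)-v(y)|+|g(x)-g(y)|\,(v(x)+v(y)).
\]
So the fractional Sobolev inequality for $gv$ gives
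\begin{equation}\label{c1}
\|u\|_q^p\le CI_1+C_g\int w^2(1+|x|)^{-d-sp}dx .
\end{equation}

Put $D(r)=r^{-d}\iint_{|x-y|<r}|w(x)-w(y)|^2dx\,dy$. The triangle inequality for translations gives $D(2r)\le4D(r)$. As $w^2\le|u|^p$, H\"older's inequality shows that for large $\rho$ the region $|x|>\rho$ contributes at most $\frac14\|u\|_q^p$ to the right side of \eqref{c1}. For $L>2\rho$, comparing $w(x)$ with $w(y)$ for $y\in B(0,L/2)$, we get
\[
\int_{B(0,\rho)}w^2\,dx\le CD(L)+C\rho^dL^{-dp/q}\|u\|_q^p .
\]
Choosing $L=L(g)$ large and absorbing, we arrive at
\begin{equation}\label{c2}
\|u\|_q^p\le CI_1+C_gD(L).
\end{equation}

Fix $r_0\le1$ such that $|g(x)-g(z)|\le\frac1{24}$ when $|x-z|\le4r_0$. Let $C\ve\le r\le r_0$ and $|x-y|<r$. Consider the points $z$ with $2r<|z-x|<3r$ for which $\sin(z_1/\ve)$ differs by at least $\frac14$ from both $\sin(x_1/\ve)$ and $\sin(y_1/\ve)$. They form a set of measure at least $cr^d$. For such $z$, both $|h(z)-h(x)|$ and $|h(z)-h(y)|$ are at least $\frac18$.

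Averaging $|w(x)-w(y)|^2\le2|w(x)-w(z)|^2+2|w(z)-w(y)|^2$ over these $z$ gives $D(r)\le Cr^{sp}I_2(r)$. Here $I_2(r)$ is the part of $I_2$ coming from distances between $r$ and $4r$. For $r=2^{-j}L\in[C\ve,r_0]$ we thus have
\[
D(L)\le(L/r)^2D(r)\le CL^2r^{sp-2}I_2(r)\le CL^2I_2(r).
\]
The number of such $j$ tends to infinity as $\ve\to0$, and $\sum_jI_2(2^{-j}L)\le2I_2$. Hence $C_gD(L)\le I_2$ for small $\ve$, independently of $u$. Now \eqref{c2} gives $\|u\|_q^p\le CQ_V[u]$.
\end{proof}

\section{Proof of Theorem \ref{T5} and Theorem \ref{T6}}\label{S6}

\begin{proof}[\textbf{Proof of Theorem \ref{T5}}]
Put $k=1$ in case (b). Let $\gamma=(sp-k)/p\ge0$, $\beta=sp-\gamma(p-1)>0$ and $h=\delta^\gamma\mathbf 1_\Omega$.

The model function is $g=|x_k|^\gamma$ in case (a) and $g=x_d^\gamma\mathbf 1_{\{x_d>0\}}$ in case (b). Let $\varrho$ be the distance to the subspace, respectively to $\{x_d\le0\}$. Then $g$ solves $\cL g=\mathcal C\varrho^{-sp}g^{p-1}$ in $\{\varrho>0\}$; see \cite[Lemma 2.1]{KS} and \cite{BBZ}. In this set $g$ is constant, or smooth with nonvanishing gradient. So the principal value defining $\cL g$ converges locally uniformly (see \cite{KKL}), and by homogeneity
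\[
2\int_{|z-y|>\ve}\frac{(g(z)-g(y))^{\langle p-1\rangle}}{|z-y|^{d+sp}}\,dy=\varrho(z)^{-\beta}\,\Psi\big(\ve/\varrho(z)\big),\qquad\Psi(0+)=\mathcal C .
\]

As in \cite{BBZ}, we compare $h$ with a model touching it from above. Let $z\in\Omega$, let $z^*\in K$ be a nearest point, and let $\mathbf n=(z-z^*)/\delta(z)$. Let $g_z$ be the model associated with a subspace $K'\subset K$ through $z^*$ in case (a), and with the half-space $\{(y-z^*)\cdot\mathbf n>0\}\supset\Omega$ in case (b). Then $h\le g_z$, with equality at $z$. Moreover, $g_z(y)\ge((y-z^*)\cdot\mathbf n)^\gamma$ whenever $(y-z^*)\cdot\mathbf n>0$. The difference
\[
d_z(y)=(h(z)-h(y))^{\langle p-1\rangle}-(h(z)-g_z(y))^{\langle p-1\rangle}
\]
is therefore nonnegative. We claim that
\[
d_z(y)\ge c\,r^{\gamma(p-1)}-h(y)^{p-1}\qquad\text{for }r\ge\delta(z),\ y\in B(z+3r\mathbf n,r).
\]
If $\gamma>0$, this holds because $g_z(y)-h(z)\ge(1-3^{-\gamma})(2r)^\gamma$. If $\gamma=0$, then $d_z(y)=1-h(y)$ and $h(y)\in\{0,1\}$. Integrating over this ball, we find for $\ve<\delta(z)$ that
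\[
2\int_{|z-y|>\ve}\frac{(h(z)-h(y))^{\langle p-1\rangle}}{|z-y|^{d+sp}}\,dy\ge\delta(z)^{-\beta}\Psi\big(\ve/\delta(z)\big)+f(z),
\]
where
\[
f(z)=\sup_{r\ge\delta(z)}\big(c\,r^{-\beta}-2\lambda(z,r)\big)_+ .
\]
The function $f$ is lower semicontinuous and locally bounded in $\Omega$. Multiply by $0\le\varphi\in C_c^\infty(\Omega)$, integrate, symmetrize and let $\ve\to0$. Since $h$ is locally Lipschitz in $\Omega$, this shows that $h$ is a positive supersolution of \eqref{eq} with $V=\mathcal C\delta^{-sp}$.

It remains to check \eqref{RH}. If $r\le\delta(x)/2$, then $h\approx h(x)$ on $B(x,r)$, and \eqref{RH} is clear. If $r>\delta(x)/2$, then every $z\in B(x,2r)\cap\Omega$ has $\delta(z)\le4r$ and $\lambda(z,4r)\le C\lambda(x,r)$. Hence $F(x,r)+C\lambda(x,r)\ge cr^{-\beta}$, and so
\[
\sup_{B(x,r)}h\le(3r)^\gamma\le C\,T(x,r).
\]
All constants are independent of $\Omega$, and Theorem \ref{T2} completes the proof.
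\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T6}}]
A dyadic decomposition gives $G\approx\delta^{2s-k}$, and differentiation gives $|\nabla G|\le CG/\delta$ in $\Omega$. By a covering argument,
\begin{equation}\label{vol}
|\{y\in B(x,r):\delta(y)<\ve\}|\approx\ve^kr^{d-k}\qquad\text{for }x\in K,\ 0<\ve\le r .
\end{equation}
Consequently,
\begin{equation}\label{avg}
\fint_{B(x,r)}\delta^{-a}\approx(r+\delta(x))^{-a}\qquad\text{for }0\le a<k,\ x\in\R^d,\ r>0 .
\end{equation}

Let $h=\sqrt G$ in $\Omega$ and $h=0$ on the null set $K$. The Riesz potential $G$ satisfies $\cL G=0$ in $\Omega$. From
\[
G(x)-G(y)=2h(x)(h(x)-h(y))-(h(x)-h(y))^2
\]
we get $\cL h=Vh$. Hence $Q_V\ge0$ by Lemma \ref{L2}. The bound $V\le C\delta^{-2s}$ follows from the gradient estimate and \eqref{avg}. For the reverse bound, note that by \eqref{vol} we have $G(y)\ge4G(x)$ on a subset of $B(x,2\delta(x))$ of measure at least $c\delta(x)^d$.

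We have $h^q\approx\delta^{-a}$ with $a=(k-2s)d/(d-2s)$, and $a<k$ exactly when $k<d$. In that case \eqref{avg} gives \eqref{RH} with $f=0$, and Theorem \ref{T2} gives \eqref{HSM}.

For the remaining claims, let $\psi$ be bounded by $1$, be $C/\ve$-Lipschitz and vanish outside a set $N$. Since $\fint_{B(x,r)}h\le Ch(x)$ for $x\in\Omega$ by \eqref{avg}, we have
\begin{equation}\label{cut}
\iint h(x)h(y)(\psi(x)-\psi(y))^2\,dk\le C\ve^{-2s}\int_Nh^2\,dx .
\end{equation}
Let $\eta$ be a cutoff equal to $1$ near a point of $K$, and let $\zeta_\ve=\eta\min\{(\delta/\ve-1)_+,1\}$. Testing $\cL h=Vh$ with $h\zeta_\ve^2$ shows that $Q_V[h\zeta_\ve]$ equals the left side of \eqref{cut} for $\psi=\zeta_\ve$. We apply \eqref{cut} to $\eta$, at scale $1$, and to $\eta-\zeta_\ve$, at scale $\ve$. By \eqref{vol}, $Q_V[h\zeta_\ve]$ is bounded as $\ve\to0$.

On the other hand, $\int V(h\zeta_\ve)^2\approx\int\delta^{-k}\zeta_\ve^2\to\infty$, so $V$ cannot be multiplied by a constant greater than one. If $k=d$, then also $\int(h\zeta_\ve)^q\approx\int\delta^{-d}\zeta_\ve^q\to\infty$, and \eqref{HSM} fails.
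\end{proof}

\end{document}
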